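\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\Q}{\mathbb Q}\nc{\A}{\mathbb A}
\nc{\g}{\mathfrak g}\nc{\p}{\mathfrak p}\nc{\uu}{\mathfrak u}\nc{\B}{\mathfrak B}
\nc{\U}{\mathbf U}\nc{\f}{\mathbf f}\nc{\OO}{\mathcal O}\nc{\LL}{\mathcal L}
\nc{\V}{\mathcal V}
\nc{\Tor}{\operatorname{Tor}}\nc{\ch}{\operatorname{ch}}\nc{\gr}{\operatorname{gr}}
\nc{\hgt}{\operatorname{ht}}\nc{\mult}{\operatorname{mult}}
\nc{\Sym}{\operatorname{Sym}}\nc{\Sh}{\operatorname{Sh}}\nc{\IC}{\operatorname{IC}}
\nc{\sssn}{\subsubsection{}}
\nc{\Theorem}{{\bf Theorem:}\ }\nc{\Lemma}{{\bf Lemma:}\ }
\nc{\Prop}{{\bf Proposition:}\ }\nc{\Def}{{\bf Definition:}\ }
\nc{\Con}{{\bf Conjecture:}\ }
\nc{\dok}{\smallskip\noindent{\bf Proof.}\ }

\title{Cohomology of small quantum groups of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

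\begin{document}
\maketitle

\section{Introduction}
This paper takes up a question that lies behind the article \cite{Ar}.
There the semiinfinite cohomology of a small quantum group $\uu_\ell$ of
finite type is described by means of the nilpotent cone $\mathcal N$; see
also \cite{BP}. Such descriptions depend on knowing the ordinary cohomology
of $\uu_\ell$ and of its nilpotent part $\uu_\ell^+$. For odd $\ell$ larger
than the Coxeter number, and prime to $3$ in type $G_2$, the answer is
classical.

\medskip\noindent\Theorem (see \cite{GK}, \cite{DNN}) One has
$H^\bullet(\uu_\ell,\CC)=\CC[\mathcal N]$ and
\begin{equation}\label{fin}
\sum_k(-t)^k\ch H^k(\uu_\ell^+,\CC)=
\frac{\sum_{w}(-t)^{l(w)}e^{w\rho-\rho}}{\prod_{\alpha>0}(1-t^2e^{-\ell\alpha})}.
\end{equation}

Smaller values of $\ell$ are treated in \cite{BNPP} and \cite{SW}. We solve
the problem corresponding to \eqref{fin} for {\em affine} root systems. Here
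the algebra is infinite dimensional, no $\ell$ exceeds the heights of all
roots, and \eqref{fin} is false.

Let $\g$ be a simple Lie algebra of rank $r$ with exponents $m_1,\dots,m_r$.
From now on the simple roots $\alpha_0,\dots,\alpha_r$, the root lattice
$Q\supset Q^+$, the positive roots $R^+$, the Weyl group $W$, the weight
$\rho$ and the minimal imaginary root $\delta$ are those of the untwisted
affine algebra $\hat\g$. Fix a primitive root of unity $\zeta$ of odd order
$\ell\ge3$ such that
\begin{itemize}
\item[$(*)$] $\ell$ is prime to the determinant of the Cartan matrix of $\g$,
and $\ell$ is prime to $3$ if $\g$ has type $G_2$.
\end{itemize}
Let $\U^+$ be the positive part of Lusztig's quantum group of $\hat\g$ at
$\zeta$, and let $\uu^+\subset\U^+$ be the subalgebra generated by the $E_i$.
Put
$$
P=\sum_{k,\beta}(-t)^k\dim H^k(\uu^+,\CC)_{-\beta}\,e^{-\beta},\qquad
\Delta=\prod_{\alpha\in R^+}(1-e^{-\ell\alpha})^{\mult\alpha}.
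$$
For a fixed index $i$ write $x=e^{-\alpha_i}$, $y=x^\ell$ and
$n=n(\mu)=\langle\mu,\alpha_i^\vee\rangle+1$. Define
\begin{equation}\label{sigma}
\sigma_i(e^\mu)=e^\mu\cdot
\begin{cases}
x^n&\text{if }\ell\mid n,\\[2pt]
\dfrac{t(1-y)x^n+(1-t^2)y^{\lceil n/\ell\rceil}}{1-t^2y}&\text{if }\ell\nmid n.
\end{cases}
\end{equation}
These operators generate an action $w\mapsto\sigma_w$ of $W$ on rational
functions, a specialization of the action of Chinta and Gunnells
(see~\ref{fe}). Our main result is a formula of Weyl--Kac type.

\medskip\noindent{\bf Theorem A:}
$$
P=\frac1\Delta\sum_{w\in W}(-1)^{l(w)}\sigma_w(1).
$$

It gives the dimension of every weight space of every cohomology group of
$\uu^+$. In a range that grows quadratically with $\ell$ it becomes a product.

\medskip\noindent{\bf Theorem B:} Modulo the terms $e^{-\beta}$ with
$\hgt\beta\ge(\ell-1)^2/12$,
$$
P=\frac{\sum_{w\in W}(-t)^{l(w)}e^{w\rho-\rho}}
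{\prod_{\alpha\in R^+}(1-t^2e^{-\ell\alpha})^{\mult\alpha}}\cdot
\prod_{j\ge1}\prod_{a=1}^r
\frac{1-t^{2m_a+2}e^{-j\ell\delta}}{1-t^{2m_a}e^{-j\ell\delta}}.
$$

The first factor is what \eqref{fin} predicts. The numerator of the second has
the degrees of the equations of the arc space of $\mathcal N$. Its
denominator has no counterpart in finite type. We do not determine the
multiplication in $H^\bullet(\uu^+,\CC)$.

Let us indicate what was known. By \cite{BFS} and \cite{KS}, the cohomology of
a Nichols algebra is given by stalks of intersection complexes on
configuration spaces. Traces of Frobenius on these stalks are the local
coefficients of Sawin's axiomatic multiple Dirichlet series \cite{S}. Sawin
and Whitehead \cite{SW} proved functional equations for these series, which
determine the Betti numbers in finite type. In affine type the functional
equations leave an arbitrary power series in $e^{-\delta}$ undetermined, as
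was observed in \cite{BD} and \cite{W1}. Finding this series is the whole
difficulty. To our knowledge it had been found only for quadratic characters,
that is for $\zeta^2=-1$, notably in types $\hat A$ \cite{W2} and $\hat D_4$
\cite{DPP}. The right hand side of Theorem~A is, up to normalization and with
Gauss sums replaced by their weights, the series of Lee and Zhang \cite{LZ}.
Patnaik and Pusk\'as \cite{PP} related that series to metaplectic Whittaker
functions.

\subsection{}
The paper is organized as follows. In the second section we identify $\uu^+$
with a Nichols algebra and recall the theorems of Kapranov--Schechtman and
Sawin--Whitehead. They reduce Theorem~A to the vanishing of the coefficients
of $\Delta P$ at $e^{-j\delta}$, $j>0$.

This vanishing is proved in the third section, in two steps. First we show that
the homology of the {\em big} algebra $\U^+$ is zero in the degrees $j\delta$,
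by comparing two opposite Borel subalgebras. The comparison is modelled on
Teleman's arguments for loop groups \cite{T}, and it uses crystal bases as
Ryom-Hansen does in \cite{R}. Then we realize $\U^+$ by mixed perverse
sheaves, compute their weight filtration, and find that $\Delta P$ is the
weighted Euler characteristic of the homology of $\U^+$. Sheaves attached to
Lusztig's form were studied earlier by Gaitsgory \cite{G}.

In the fourth section we deduce Theorem~B and state a conjecture for the roots
of unity that we exclude.

\section{Small quantum groups.}

\subsection{Quantum groups at roots of unity.}
Write $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $\min d_i=1$, and $v_i=v^{d_i}$.
Let $\f$ be Lusztig's algebra over $\CC(v)$, with generators $\theta_i$ and
its bilinear form \cite[Ch.~1]{L}. Let $\OO$ be the local ring of $\CC[v]$ at
$\zeta$. Denote by $\f_\OO$ the $\OO$-subalgebra generated by the divided
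powers $\theta_i^{(n)}$, and by $D$ the one generated by the $\theta_i$. Then
$\U^+=\f_\OO/(v-\zeta)$, and $\uu^+$ is the image of $D$.

Let $\V$ be the category of $Q$-graded vector spaces with the braiding
$\zeta^{(\beta,\gamma)}$, and let $V=\bigoplus_i\CC\theta_i\in\V$. The Nichols
algebra $\B(V)$ is the subalgebra generated by $V$ in the quantum shuffle
algebra $\Sh$ of $V$. Lusztig's skew derivations preserve $\f_\OO$, and the
elements $1-v_i^{-2}$ are units of $\OO$. So the form maps $\f_\OO\times D$ to
$\OO$. Pairing with the words in the $\theta_i$ gives an algebra map
$\iota:\U^+\to\Sh$. It sends $\theta_i^{(n)}$ to a basis vector of the line
$\Sh_{n\alpha_i}$.

\sssn\label{pbw}\Theorem (see \cite{BCP}, \cite{BN}, \cite{Da})
There are elements $E_\alpha\in\f$ for the real roots $\alpha\in R^+$,
obtained from the $\theta_i$ by braid automorphisms, and commuting elements
$E_{k,i}$ of degree $k\delta$ for $k\ge1$, $1\le i\le r$, which are
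noncommutative polynomials in the $E_\alpha$ over $\Q[v^{\pm1}]$, with the
following properties.
\begin{itemize}
\item[(i)] The suitably ordered monomials
$\prod E_\alpha^{(n_\alpha)}\prod(E_{k,i}/[k]_{v_i})^{n_{k,i}}$ form a basis of
$\f_\OO$.
\item[(ii)] The pairing of two ordered monomials is the product of the
pairings of their $E_\alpha$-factors and of their imaginary factors. The
pairing $(E_\alpha^m,E_\alpha^{(n)})$ is zero for $m\ne n$ and a unit of $\OO$
for $m=n$.
\item[(iii)] On polynomials in the $E_{k,i}$ the form is the one induced on a
symmetric algebra. Different values of $k$ are orthogonal. The matrix
$\big((E_{k,i},E_{k,j}/[k]_{v_j})\big)_{i,j}$ is obtained from
$\big([a_{ji}]_{v_j^k}\big)_{i,j}$ by multiplying rows and columns by units
of $\OO$.\qed
\end{itemize}

\sssn\label{nichols}\Lemma The map $\iota$ is injective, so $\uu^+=\B(V)$.
Moreover
$$
\ch\U^+=\ch\uu^+\cdot\prod_{\alpha\in R^+}(1-e^{\ell\alpha})^{-\mult\alpha}.
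$$

\dok By $(*)$, the numbers $[n]_{v_i}$ with $1\le n\le-a_{ij}$ are units of
$\OO$. Hence the braid automorphisms preserve the $\OO$-algebra generated by
the $E_i$, $F_i$, $K_i^{\pm1}$. By the triangular decomposition, the positive
part of this algebra is $D$. Thus $D$ contains all $E_\alpha$ and $E_{k,i}$.
Let $D'\subset D$ be the span of the ordered monomials in these elements,
taken without denominators.

The determinant of $([a_{ij}]_{v_i})_{1\le i,j\le r}$ equals
$$
[r+1],\quad v^{2r-1}+v^{1-2r},\quad v^{r+1}+v^{-r-1},\quad[2](v^{r-1}+v^{1-r})
$$
in types $A,B,C,D$. Up to powers of $v$ it equals $[3]\Phi_{24}$,
$[2]\Phi_{36}$, $\Phi_{60}$, $\Phi_{36}$, $\Phi_{24}$ in types
$E_6,E_7,E_8,F_4,G_2$, where $\Phi_m$ is the cyclotomic polynomial. By $(*)$
it vanishes at no power of $\zeta$. (The same determinant governs the level one
modules in \cite{CJ}.)

By Theorem~\ref{pbw}, the pairing $\f_\OO\times D'\to\OO$ is therefore perfect
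in each degree. It follows that $D=D'$ and that $\iota$ is injective. In the
monomial bases the inclusion $D\subset\f_\OO$ is diagonal, with entries
$\prod[n_\alpha]_{v_\alpha}!\prod[k]_{v_i}^{n_{k,i}}$. Such an entry is nonzero
at $\zeta$ exactly when all $n_\alpha<\ell$ and $n_{k,i}=0$ for $\ell\mid k$.
This gives the character.\qed

\subsection{Cohomology and configuration spaces.}
The space $H^k(\uu^+,\CC)_{-\beta}$ is dual to
$\Tor_k^{\uu^+}(\CC,\CC)_\beta$, and we work with the latter.

For $\beta=\sum b_i\alpha_i\in Q^+$ of height $n$ let
$\A^\beta=\prod_i\Sym^{b_i}\CC$ be the space of colored configurations. Let
$\jmath$ be the embedding of the open set where all points are distinct. This
set carries a rank one local system $\LL_\beta$. Its monodromy is
$-\zeta^{2d_i}$ around the divisor where two points of color $i$ meet, and
$\zeta^{2(\alpha_i,\alpha_j)}$ around the divisor where points of colors
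$i\ne j$ meet. Put $\IC_\beta=\jmath_{!*}\LL_\beta[n]$.

We identify a family of sheaves on the spaces $\A^\beta$, $\hgt\beta=n$, with
its direct image on $\Sym^n\CC$, which is a $\V$-valued sheaf. The {\em main
diagonal} is the line on which all points coincide.

\sssn\label{ks}\Theorem (see \cite{KS}) There is an equivalence
$A\mapsto L(A)$ from connected graded bialgebras $A=\bigoplus_{n\ge0}A_n$ in
$\V$ to factorizable systems of $\V$-valued perverse sheaves $L(A)_n$ on
$\Sym^n\CC$, smooth along the diagonal strata. It has the following
properties.
\begin{itemize}
\item[(i)] $A_n=\Phi(L(A)_n)$ for an exact functor $\Phi$.
\item[(ii)] The stalk of $L(A)_n$ at the origin has cohomology
$\Tor_k^A(\CC,\CC)_n$ in degree $-k$.
\item[(iii)] $\Phi$ takes the largest quotient (resp.\ subsheaf) of $L(A)_n$
supported on the main diagonal to the space of indecomposable (resp.\
primitive) elements of $A_n$.
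\item[(iv)] $L(\Sh)_\beta=\jmath_*\LL_\beta[n]$ and
$L(\B(V))_\beta=\IC_\beta$.
\end{itemize}
The same holds if $\V$ carries an extra $\Z$-grading that does not affect the
braiding.\qed

\smallskip
Part (iii) is the case $k=1$ of (ii), together with its Verdier dual.

The local system $\LL_\beta$ has finite monodromy, and we give it weight $0$.
The sheaves below are then direct summands of complexified mixed Hodge modules
\cite{Sa}. We use only their weights. Thus $\IC_\beta$ is pure of weight $n$.

\sssn\label{pure}\Lemma Let $\mathcal F$ be pure of weight $w$ and smooth along
the diagonal strata. Then its stalk and costalk at the origin are pure
complexes of weight $w$. In particular the stalk cohomology in degree $-k$ has
weight $w-k$.

\dok The strata are stable under dilations, so restriction from
$R\Gamma(\A^\beta,\mathcal F)$ to the stalk is an isomorphism. The source has
weights $\ge w$ and the target has weights $\le w$. The costalk is handled by
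duality.\qed

\subsection{Functional equations.}\label{fe}
Extend \eqref{sigma} to $\Q(t)(e^Q)$ by the rule
$\sigma_i(fg)=s_i(f)\sigma_i(g)$ for $f\in\Q(t)(e^{\ell Q})$. The $\sigma_i$
are involutions and satisfy the braid relations \cite{CG}. Indeed, they are
the operators of \cite{CGP} and \cite{PP}, multiplied by $e^{-\ell\alpha_i}$,
with the Hecke parameter set to $t^2$ and each nontrivial formal Gauss sum set
to $-t^{-1}$. The extra factor is a cocycle and does not affect the relations.

We consider series $F=\sum_{\beta\in Q^+}F_\beta e^{-\beta}$ with
$F_\beta\in\Z[t]$. An {\em $i$-string} of $F$ is its part supported on one
coset of $\Z\alpha_i$.

\sssn\Def The series $F$ is {\em $i$-skew} if each $i$-string $f$ is the
expansion in powers of $x$ of a rational function such that
$\frac{1-t^2y}{1-y}f$ is a Laurent polynomial and $\sigma_if=-f$.

\smallskip
By \eqref{sigma}, each $(1-\sigma_i)e^\mu$ satisfies these conditions. They are
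preserved under multiplication by an $s_i$-invariant series supported on
$\ell Q$ whose $i$-strings are polynomials.

\sssn\label{sw}\Theorem (see \cite{SW}) For every $i$ the series
$(1-e^{-\ell\alpha_i})P$ is $i$-skew.\qed

\smallskip
This is the local functional equation of Kubota type from \cite{SW}, rewritten
in our notation. In theirs, $\chi$ has order $2\ell$, $M_{ii}=2d_i+\ell$ and
$M_{ij}=2d_ia_{ij}$, so that $n_i=\ell$ and $n_{ij}=-a_{ij}$. The coefficients
of their local series are traces of Frobenius on the stalks of the $\IC_\beta$
at the origin. These stalks are pure, so taking weights, as is done in
\cite{SW}, turns the equation into one for Betti numbers. Their $qx_i/g$
becomes our $e^{-\alpha_i}$, and $q^{-1/2}$ becomes $t$.

The series $\Delta/(1-e^{-\ell\alpha_i})$ is $s_i$-invariant. Hence
{\em $\Delta P$ is $i$-skew for all $i$}.

\sssn\label{uniq}\Lemma Let $F$ be $i$-skew, and let $e^{-\beta}$ be the first
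term of a nonzero $i$-string of $F$. Then
$\langle\beta,\alpha_i^\vee\rangle\le0$. Consequently a series that is
$i$-skew for all $i$ is determined by its coefficients $F_{j\delta}$, $j\ge0$.

\dok Let $f$ be the string and $g=\frac{1-t^2y}{1-y}f$. Call $n(\mu)$ the index
of $e^\mu$; multiplication by $x$ lowers it by $2$. Let $n_0\ge n_1$ be the
indices of the first and last terms of $g$, so that $n_0=n(-\beta)$.

The expansion of $\sigma_i(e^\mu)$ starts at the index $-n(\mu)$. Since
$\sigma_if=\frac{1-y}{t^2-y}\sigma_ig$, the expansion of $\sigma_if$ starts at
the index $-n_1$. Therefore $n_0=-n_1\ge0$. If $n_0=0$, then $g$ is a monomial
fixed by $\sigma_i$, and $\sigma_if=-f$ gives $t^{-2}=-1$, which is false. So
$n_0\ge1$, which is the first assertion.

Now let $F\ne0$ be $i$-skew for all $i$, and choose $\beta$ of minimal height
with $F_\beta\ne0$. Then $\langle\beta,\alpha_i^\vee\rangle\le0$ for all $i$.
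In affine type this forces $\beta\in\Z\delta$.\qed

\sssn\label{avg}\Lemma The sum $\Sigma=\sum_w(-1)^{l(w)}\sigma_w(1)$ is a well
defined series, $i$-skew for all $i$. One has $\Sigma_0=1$ and
$\Sigma_{j\delta}=0$ for $j>0$.

\dok Let $R_w=\{\alpha\in R^+:w^{-1}\alpha<0\}$. If $l(s_iw)>l(w)$, then
$R_{s_iw}=\{\alpha_i\}\sqcup s_iR_w$. Also
$\sigma_i(e^{-\beta})\in e^{-s_i\beta-\alpha_i}\Z[t][[x]]$. Induction on the
length now gives three facts:
\begin{itemize}
\item[(a)] $\sigma_w(1)$ is a Laurent polynomial divided by
$\prod_{\alpha\in R_w}(1-t^2e^{-\ell\alpha})$;
\item[(b)] its expansion involves only $e^{-\beta}$ with
$\beta\in\sum_{\alpha\in R_w}\Z_{\ge1}\alpha$;
\item[(c)] if $l(s_iw)>l(w)$, its $i$-strings are polynomials, and
$\sigma_{s_iw}(1)$ is obtained by applying $\sigma_i$ term by term.
\end{itemize}
By (b), only finitely many $w$ contribute to a given $i$-string. By (c),
$$
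\Sigma=\sum_{l(s_iw)>l(w)}(-1)^{l(w)}(1-\sigma_i)\sigma_w(1)
$$
is $i$-skew. Finally, if $w\ne1$ and $\beta$ is as in (b), then $w^{-1}\beta$
is a nonempty sum of negative roots. As $w$ fixes $\delta$, such a $\beta$ is
not a multiple of $\delta$.\qed

\section{The homology of the divided power algebra.}
Let $\U$ be Lusztig's quantum group of $\hat\g$ at $\zeta$, with subalgebras
$\U^\pm$. Let $\U_i$ be the rank one subalgebra attached to $i$, with positive
part $\U_i^+$. All modules are weight modules, graded by the affine weight
lattice $X$, in the sense of \cite[Ch.~31]{L}. A module is {\em integrable} if
each vector is killed by $E_i^{(n)}$ and $F_i^{(n)}$ for large $n$.

Fix $\mu\in X$ with $\langle\mu,\alpha_i^\vee\rangle=0$ for all $i$. For a
graded $\U^\pm$-module $M$ put
$$
H_k^\pm(M)=\Tor_k^{\U^\pm}(\CC,M)_\mu .
$$
These functors commute with direct limits.

\subsection{The $\mathfrak{sl}_2$ case.}
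Denote by $W_i(c)$ a Weyl module over $\U_i$ of dimension $c+1$. It is generated
over $\U_i^+$ by its lowest vector $\xi$, with the relations $E_i^{(n)}\xi=0$
for $n>c$. Let $\omega_i$ be the fundamental weight.

\sssn\label{sl2}\Lemma Let $Z$ be an integrable $\U_i$-module.
\begin{itemize}
\item[(i)] The subspaces $\sum_{n>0}E_i^{(n)}Z$ and $\sum_{n>0}F_i^{(n)}Z$ have
the same component of weight $\mu$.
\item[(ii)] $\Tor_\bullet^{\U_i^+}(\CC,Z)_\nu=0$ if
$\langle\nu,\alpha_i^\vee\rangle=1$.
\end{itemize}

\dok We may assume $\dim Z<\infty$. In this proof a weight is identified with
its pairing with $\alpha_i^\vee$.

(i) A functional of weight $0$ killed by all $E_i^{(n)}$ generates a finite
dimensional module of highest weight $0$. Such a module is trivial, so the
functional is killed by all $F_i^{(n)}$. The converse is symmetric.

(ii) For $Z=W_i(c)$, the group $\Tor_0$ has weight $-c$ and the higher groups
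have weights $\ge c+2$. So the claim holds for Weyl modules. It follows for
simple modules by induction on the highest weight, and then for all $Z$.\qed

\subsection{Demazure modules.}

\sssn\label{null}\Lemma Let $N$ be a graded $\U^+$-module. Suppose that as a
graded $\U_i^+$-module it has a finite filtration with quotients
$Z\otimes\CC_{-\omega_i}$, where the $Z$ are integrable $\U_i$-modules. Then
$H^+_\bullet(N)=0$.

\dok Let $\mathbf P$ be the subalgebra generated by $\U^+$ and $\U_i$. The
$\mathbf P$-module induced from an integrable $\U_i$-module $Y$ is
$\U^+\otimes_{\U_i^+}Y$, and it is again integrable over $\U_i$. Indeed, for
$j\ne i$ the element $F_i^{(n)}$ commutes with $E_j^{(m)}$. By the higher Serre
relations \cite[7.1.7]{L}, $E_i^{(n)}E_j^{(m)}$ is a combination of the
elements $E_i^{(a)}E_j^{(m)}E_i^{(n-a)}$ with $a\le-ma_{ij}$.

Any $\mathbf P$-module is a quotient of the module induced from its own
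restriction to $\U_i$. Hence the trivial module has a resolution by modules
$C_k=\U^+\otimes_{\U_i^+}Y_k$ with $Y_k$ integrable.

The algebra $\U^+$ is free over $\U_i^+$, because $\U_i^+$ is a retract of the
braided Hopf algebra $\U^+$. The tensor identity and Shapiro's lemma give
$$
H^+_\bullet(C_k\otimes N)=\Tor_\bullet^{\U_i^+}(\CC,Y_k\otimes N)_\mu .
$$
This vanishes by Lemma~\ref{sl2}(ii), applied to the modules $Y_k\otimes Z$ and
the weight $\mu+\omega_i$. Since $C_\bullet\otimes N$ resolves $N$, the lemma
follows.\qed

\smallskip
For dominant $\lambda\in X$ let $W(\lambda)$ be the Weyl module over $\U$, with
highest vector $\eta_\lambda$.

\sssn\label{dem}\Prop For every integrable $\U$-module $M$ the inclusion
$M\otimes\CC\eta_\lambda\subset M\otimes W(\lambda)$ induces an isomorphism on
$H^+_\bullet$.

\dok Choose a sequence $i_1,i_2,\dots$ in which every index occurs infinitely
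often. In the crystal of $W(\lambda)$ let $B_0$ consist of the highest element,
and put $B_k=\bigcup_n\tilde f_{i_k}^nB_{k-1}\setminus\{0\}$. Let $W_k$ be the
span of the corresponding canonical basis vectors. Then $W_0=\CC\eta_\lambda$
and $\bigcup_kW_k=W(\lambda)$.

Put $i=i_k$. By Kashiwara's theorems on Demazure crystals
\cite[\S\S3.2, 3.3]{K}, $W_k$ is a finite dimensional $\U^+$-submodule, stable
under $\U_i$. Moreover, each $i$-string of the crystal $B_k$ meets $B_{k-1}$
either in the whole string or in its highest element only.

Filter $W_k$ by the lengths of the $i$-strings. This is a filtration by
$\U_i$-submodules spanned by basis vectors, and its quotients are sums of Weyl
modules $W_i(c)$, one for each string \cite[27.1]{L}. So $W_k/W_{k-1}$ has a
finite $\U_i^+$-filtration whose quotients are the modules $W_i(c)$ modulo
their highest line. By the presentation of $W_i(c)$ given above, such a
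quotient is zero if $c=0$, and is $W_i(c-1)\otimes\CC_{-\omega_i}$ otherwise.
Lemma~\ref{null} now gives $H^+_\bullet(M\otimes W_k/W_{k-1})=0$. It remains to
pass to the limit over $k$.\qed

\subsection{Comparison of opposite Borel subalgebras.}

\sssn\label{van}\Theorem For every integrable $\U$-module $M$ one has
$H_k^+(M)\cong H_k^-(M)$ for all $k$. In particular
$$
\Tor_\bullet^{\U^+}(\CC,\CC)_{j\delta}=0\qquad(j>0).
$$

\dok By Lemma~\ref{sl2}(i), $H_0^+(M)$ and $H_0^-(M)$ are the same quotient of
$M_\mu$. So it suffices to resolve $M$ by integrable modules that are acyclic
for both functors.

Let $\omega$ be the Chevalley involution. For dominant $\lambda,\lambda'$ put
$$
M(\lambda,\lambda')={}^\omega W(\lambda)\otimes W(\lambda'),\qquad
\nu=\lambda'-\lambda .
$$
This module is integrable. It is generated by a vector of weight $\nu$, with the
defining relations that this vector is killed by $E_i^{(n)}$ for
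$n>\langle\lambda,\alpha_i^\vee\rangle$ and by $F_i^{(n)}$ for
$n>\langle\lambda',\alpha_i^\vee\rangle$ \cite[23.3, 31.2]{L}. Hence every
vector of weight $\nu$ in an integrable module lies in the image of
$M(\lambda,\lambda+\nu)$, for all sufficiently dominant $\lambda$.

By Proposition~\ref{dem},
$$
H_k^+(M(\lambda,\lambda'))=H_k^+({}^\omega W(\lambda)\otimes\CC\eta_{\lambda'}).
$$
The $\U^+$-module on the right is cyclic with lowest weight $\nu$. If $\lambda$
is sufficiently dominant, it agrees with the free module in all weights
$\le\mu$. The groups $H_k^+$ depend only on these weights, so they vanish for
$k>0$. Since ${}^\omega M(\lambda,\lambda')\cong M(\lambda',\lambda)$, the same
argument with $-\mu$ in place of $\mu$ applies to $H_k^-$.

Thus every integrable module is a quotient of a direct sum of integrable modules
acyclic for both functors. This proves the first assertion. For the second take
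$M=\CC$ and $\mu=j\delta$, and note that all weights of
$\Tor_\bullet^{\U^-}(\CC,\CC)$ lie in $-Q^+$.\qed

\subsection{Mixed sheaves for $\U^+$.}
Factor $\jmath=\jmath''\jmath'$ through the open set where points of
{\em different} colors are distinct. Both embeddings are affine. For
$\hgt\beta=n$ define
$$
\Omega_\beta=\jmath''_{!*}\,\jmath'_*\,\LL_\beta[n].
$$
This is a mixed perverse sheaf, and
$\IC_\beta\subset\Omega_\beta\subset\jmath_*\LL_\beta[n]$. Its weights are
$\ge n$, and its part of weight $n$ is $\IC_\beta$.

Consider the locus of disjoint configurations in $\A^\beta\times\A^\gamma$. The
addition map is \'etale there. It pulls $\LL_{\beta+\gamma}$ back to
$\LL_\beta\boxtimes\LL_\gamma$, twisted by a rank one local system of finite
monodromy defined on the whole locus. The same is then true of the sheaves
$\Omega$, compatibly with their weight filtrations. So $\Omega$ is a
factorizable subsystem of $L(\Sh)$, and
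$$
\overline\Omega_\beta=\bigoplus_{s\ge0}\gr^W_{n+s}\Omega_\beta
$$
is a factorizable system with an extra grading by $s$.

\sssn\label{omega}\Prop $\Omega=L(\U^+)$.

\dok By Theorem~\ref{ks}, $\Omega=L(A)$ for a subbialgebra $A\subset\Sh$. If
$\beta$ is a multiple of a simple root, then $\jmath''$ is the identity and
$A_\beta=\Sh_\beta$. Otherwise the main diagonal lies outside the image of
$\jmath''$. Then $\Omega_\beta$ has no quotient supported on it, so $A_\beta$
has no indecomposable elements. Thus $A$ is generated by the lines
$\Sh_{m\alpha_i}$, that is $A=\iota(\U^+)$. Now apply
Lemma~\ref{nichols}.\qed

\subsection{The weight filtration.}
Write $\overline\Omega=L(\overline A)$. The bialgebra $\overline A$ is graded by
$\beta$ and $s$. Its part with $s=0$ is $\uu^+$, and
$\ch\overline A=\ch\U^+$ because $\Phi$ is exact.

\sssn\label{gr}\Prop One has $\overline A\cong\uu^+\otimes S(\p)$, where $\p$
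lies in degree $s=1$ and
$\ch\p=\sum_{\alpha\in R^+}(\mult\alpha)\,e^{\ell\alpha}$.

\dok Pure perverse sheaves are semisimple. By Theorem~\ref{ks}(iii), the space
of primitive elements of $\overline A$ therefore maps isomorphically onto the
space of indecomposables. So $\overline A$ is the Nichols algebra of its space
of primitive elements. This space is $V\oplus\p$, where $\p$ is the part with
$s\ge1$.

{\em The character of $\p$.} We use induction on the height of $\beta$. Let
$\p'$ be the part of $\p$ of smaller height, and assume it has the asserted
character. Its degrees lie in $\ell Q$, so it braids trivially with everything.
Hence $\B(V\oplus\p')=\uu^+\otimes S(\p')$, and
$$
\overline A_\beta=(\uu^+\otimes S(\p'))_\beta\oplus\p_\beta .
$$
Comparison with Lemma~\ref{nichols} gives the asserted value of
$\dim\p_\beta$. We conclude that $\overline A=\uu^+\otimes S(\p)$ and
\begin{equation}\label{tor}
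\Tor_\bullet^{\overline A}(\CC,\CC)=
\Tor_\bullet^{\uu^+}(\CC,\CC)\otimes\Lambda^\bullet(\p).
\end{equation}

{\em The degree $s$ for $\beta=\ell\alpha_i$.} The space $\p$ vanishes in the
degrees $m\alpha_i$ with $m<\ell$. By factorization and induction on $m$, we get
$\Omega_{m\alpha_i}=\IC_{m\alpha_i}$ for these $m$, and the quotient
$\mathcal K=\Omega_\beta/\IC_\beta$ is supported on the main diagonal. It is
constant along it. The costalk of $\Omega_\beta=\jmath_*\LL_\beta[\ell]$ at the
origin is zero. So the costalk of $\mathcal K$ is that of $\IC_\beta[1]$, which
is pure of weight $\ell+1$ by Lemma~\ref{pure}. Hence $\mathcal K$ is pure of
weight $\ell+1$, and $\p_\beta$ lies in degree $s=1$.

{\em The degree $s$ for the other $\beta\in\ell R^+$.} We again use induction on
$n=\hgt\beta$. The weight filtration of $\Omega_\beta$ gives a spectral sequence
from $\Tor_\bullet^{\overline A}(\CC,\CC)_\beta$ to
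$\Tor_\bullet^{\U^+}(\CC,\CC)_\beta$, whose differentials preserve weights. By
Lemma~\ref{pure},
\begin{equation}\label{wt}
\text{the part of $\Tor_k^{\overline A}(\CC,\CC)_\beta$ of degree $s$ has
weight $n+s-k$.}
\end{equation}
In degree $\beta$ the algebra $\U^+$ has no generators, and $\Tor_0$ vanishes.
So a class of degree $s\ge1$ in $\p_\beta=\Tor_1^{\overline A}(\CC,\CC)_\beta$
must be killed by a class in $\Tor_2$. By \eqref{wt}, that class has degree
$s+1\ge2$.

By \eqref{tor}, $\Tor_2^{\overline A}(\CC,\CC)$ is the sum of
$\Tor_2^{\uu^+}(\CC,\CC)$, $V\otimes\p$ and $\Lambda^2\p$. The first summand has
degree $0$. The second has no component in $\ell Q$. The component
$(\Lambda^2\p)_\beta$ has degree $2$ by induction. Hence $s=1$.\qed

\subsection{Proof of Theorem A}
Let $\mathcal H^{-k}_\beta$ be the stalk cohomology of $\Omega_\beta$ at the
origin. Form the weighted Euler characteristic
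$$
F=\sum_{\beta,k,a}(-1)^k\,t^a\,
\dim\gr^W_{\hgt\beta-a}\mathcal H^{-k}_\beta\;e^{-\beta}.
$$
It is additive in exact sequences of mixed sheaves, so it can be computed from
$\overline\Omega$. By \eqref{wt}, a class of degree $s$ in
$\Tor_k^{\overline A}(\CC,\CC)_\beta$ contributes $(-1)^kt^{k-s}e^{-\beta}$. By
\eqref{tor} and Proposition~\ref{gr} we obtain
$$
F=\Delta P .
$$
On the other hand
$\mathcal H^{-k}_\beta=\Tor_k^{\U^+}(\CC,\CC)_\beta$ by
Proposition~\ref{omega}. Theorem~\ref{van} therefore gives $F_{j\delta}=0$ for
$j>0$, and clearly $F_0=1$.

By Theorem~\ref{sw} and Lemma~\ref{avg}, both $F$ and $\Sigma$ are $i$-skew for
all $i$, and they have the same coefficients at the multiples of $\delta$. By
Lemma~\ref{uniq}, $F=\Sigma$.\qed

\section{Further results and conjectures.}

\subsection{Proof of Theorem B}
We use Macdonald's constant term identity, proved by Cherednik \cite{Ch}. It
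says that the part of
$\prod_{\alpha\in R^+}\big(\frac{1-e^{-\alpha}}{1-\tau e^{-\alpha}}\big)^{\mult\alpha}$
supported on $\Z\delta$ equals
$$
\prod_{j\ge1}\prod_{a=1}^r
\frac{1-\tau^{m_a}e^{-j\delta}}{1-\tau^{m_a+1}e^{-j\delta}} .
$$
Put $N=(\ell-1)^2/12$, and let $F'$ be $\Delta$ times the right hand side of
Theorem~B. For $\beta=\rho-w\rho$ we have
$(\beta,\beta)=2(\rho,\beta)\le6\hgt\beta$. The form on $Q$ is positive
semidefinite, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\langle\beta,\alpha_i^\vee\rangle^2\le12\hgt\beta .
\end{equation}

Fix $i$, and pair $w$ with $s_iw$. We get
$$
F'=\Theta\cdot\sum_{l(s_iw)>l(w)}(-t)^{l(w)}e^{w\rho-\rho}\,
\frac{(1-y)(1-tx^{n_w})}{1-t^2y},\qquad
n_w=\langle w\rho,\alpha_i^\vee\rangle\ge1 .
$$
Here $\Theta$ is $s_i$-invariant, is supported on $\ell Q$, and has polynomial
$i$-strings. If $n_w<\ell$, then \eqref{sigma} shows that the summand is
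$(-t)^{l(w)}(1-\sigma_i)e^{w\rho-\rho}$. If $n_w\ge\ell$, then
$\hgt(\rho-w\rho)\ge N$ by \eqref{cs}. Thus $F'$ agrees below height $N$ with
an $i$-skew series.

Next consider the coefficients of $F'$ on $\Z\delta$. An element $w\ne1$
contributes to them only if $\beta=\rho-w\rho$ lies in $\Z\delta+\ell Q$. The
numbers $\langle\beta,\alpha_i^\vee\rangle$ are then divisible by $\ell$. They
are not all zero, since $\beta\notin\Z\delta$. So $\hgt\beta\ge N$ by
\eqref{cs}. The contribution of $w=1$ is $1$, by the constant term identity
with $\tau=t^2$ and with all exponents multiplied by $\ell$. Hence $F'$ and
$F=\Delta P$ agree on $\Z\delta$ below height $N$.

Suppose $F$ and $F'$ differ below height $N$, and take a degree of minimal
height in which they differ. By the first assertion of Lemma~\ref{uniq}, applied
for each $i$, this degree is a multiple of $\delta$. This is a
contradiction.\qed

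\subsection{An example.}
Let $\g=\mathfrak{sl}_2$ and $\ell=3$. Theorem~A gives $2t^2$ as the coefficient
of $e^{-3\delta}$ in $P$, and it gives no relations of smaller height other than
$E_0^3=E_1^3=0$. This can be compared with a direct count. There are $14$ words
of degree $3\delta$ containing neither $E_0^3$ nor $E_1^3$, whereas
$\dim\uu^+_{3\delta}=12$ by Lemma~\ref{nichols}. So two new relations are
needed in this degree. Formula \eqref{fin} would predict only one.

\subsection{Other roots of unity.}
Theorem~\ref{van} and its proof do not use $(*)$. The coprimality with the
Cartan determinant is needed in Lemma~\ref{nichols}: when the quantum Cartan
matrix degenerates at a power of $\zeta$, the argument for the injectivity of
$\iota$ fails. We expect that the kernel of $\iota$ is then generated by central
elements of imaginary degree. This suggests the following statement, which we
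do not prove.

\sssn\Con Let $\g$ be simply laced, and let $\zeta^2$ have any order
$\ell\ge2$, with $\ell\ge3$ for $\mathfrak{sl}_2$. Let $c_j$ be the multiplicity
of $\zeta^{2j}$ as an eigenvalue of a Coxeter element of $\g$. Then the series
$P$ of the Nichols algebra $\B(V)$ equals
$$
\frac{\Sigma}{\Delta}\,\prod_{j\ge1}(1-t^2e^{-j\delta})^{-c_j}.
$$

For $\hat D_4$ and $\ell=2$ the last factor is
$\prod_{j\text{ odd}}(1-t^2e^{-j\delta})^{-2}$, which has the form of the factor
found in \cite{DPP}.

\end{document}
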